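\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Log}{Log}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}


\begin{document}
\title[Mesoscopic fluctuations of $\log\zeta$]
{Mesoscopic fluctuations of $\log\zeta$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourgade's multidimensional central limit theorem
for $\log\zeta$. It treats the real and imaginary parts together, on the
critical line and at any distance $o(1)$ to its right.

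Selberg's approximation of $\log\zeta$ by a sum over primes is not assumed.
We derive the form we need from an upper bound for one mollified second
moment, through an inequality for holomorphic functions in a half-plane.
We use no explicit formula, no zero-density theorem, and not the Riemann
hypothesis.
\end{abstract}

\maketitle

\begin{rem}
Throughout, $T$ is large and limits are taken as $T\to\infty$. The letter $p$
denotes a prime, $\nu(n)$ is the number of distinct prime factors of $n$, and
$\log^+=\max(\log,0)$. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ for
$A\ll B\ll A$. Only $\zeta$ is considered; nothing is claimed for other
$L$-functions.
\end{rem}

\section{Introduction}

\subsection{Main result}

Let $\omega$ be uniform on $(0,1)$. By a theorem of Selberg \cite{Selberg},
$\log\zeta(\frac12+\ii\omega T)/\sqrt{\log\log T}$ is asymptotically a
standard complex normal variable. Tsang \cite{Tsang} obtained versions to the
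right of the critical line, and Hughes, Nikeghbali and Yor \cite{HNY} showed
that values at very different heights become independent. At nearby points
the values remain correlated, and Bourgade determined their joint limit law.
The purpose of this paper is a simpler proof of his result.

\begin{thm}[Bourgade \cite{Bourgade}]\label{thm:main}
Let $\omega$ be uniform on $(0,1)$, let $\epsilon_T\geq0$ tend to $0$, and put
\[
L=-\log\Big(\epsilon_T+\frac1{\log T}\Big).
\]
Let the shifts $0\leq f_T^{(1)}<\dots<f_T^{(\ell)}<c<\infty$ satisfy, for
$i\neq j$,
\begin{equation}\label{eqn:shifts}
-\frac1L\log\big|f_T^{(j)}-f_T^{(i)}\big|\longrightarrow c_{i,j}\in[0,\infty].
\end{equation}
Then
\[
\frac1{\sqrt L}\Big(\log\zeta\big(\tfrac12+\epsilon_T+\ii f_T^{(j)}
+\ii\omega T\big)\Big)_{1\leq j\leq\ell}
\]
converges in law to a centered complex Gaussian vector whose covariance matrix
is given by $K_{j,j}=1$ and $K_{i,j}=1\wedge c_{i,j}$ for $i\neq j$.
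\end{thm}

We have $L=-\log\epsilon_T+O(1)$ when $\epsilon_T\gg1/\log T$, and
$L=\log\log T+O(1)$ when $\epsilon_T\ll1/\log T$. The statement therefore
contains both cases of \cite[Theorem 1.1]{Bourgade}, and we shall not need to
separate them. The logarithm is the complex one. This matters because the
application in \cite{Bourgade} to counting zeros uses its imaginary part.

\subsection{Earlier proofs and the present method}

A short sum over primes is easily shown to be asymptotically Gaussian. The
difficulty of Theorem \ref{thm:main} is to prove that $\log\zeta$ is close to
such a sum. For this, \cite{Bourgade} quotes Selberg's mean-square
approximation \cite{Selberg}. Its proof goes from a mollified second moment to
a zero-density theorem near the critical line, and then analyzes an explicit
formula for $\zeta'/\zeta$. The alternative of Bombieri and Hejhal \cite{BH}
also needs a density theorem. Selberg's argument is shorter under the Riemann
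hypothesis, of which a formally verified proof was announced in November 2026
(see \cite{Banks}), but that route rests on a far deeper result than the one
to be proved.

The closest earlier work is the proof of Selberg's theorem for $\log|\zeta|$
by Radziwi\l\l\ and Soundararajan \cite{RS}, carried over to several shifts by
Roberts \cite{Roberts} and by Hsu and Wong \cite{HW}. There one moves off the
critical line using the Hadamard product, builds a mollifier $M$ from two
ranges of primes, and shows that $\zeta M$ is usually close to $1$ by an
asymptotic formula for the twisted second moment. As explained in
\cite[Section 7]{RS}, this does not give the imaginary part, since a multiple
of $2\pi$ is left undetermined.

Our starting point is that $\zeta M$ need not be close to $1$. If a function
$F$ is holomorphic in a half-plane and close to $1$ far to the right, then the
boundary mean of $\log^+|F|$ controls all of $\log F$, including the continuous
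argument (Proposition \ref{prop:halfplane}). So an upper bound for the mean
square of $\zeta M$ is enough, and it may even lose a power of $L$. As a
result we can stay on the given line, use a single range of primes, and
estimate only diagonal sums of positive terms. The imaginary part needs no
separate treatment.

The ingredients have classical sources. Proposition \ref{prop:halfplane}
combines Jensen's inequality for zeros with the usual proof of Kolmogorov's
theorem on conjugate functions (see \cite{Duren}). Bounding zeros by a mean of
$\log|\zeta M|$ is the principle behind the density theorems of Littlewood and
Selberg \cite[Chapter IX]{Titchmarsh}; here it appears as the single inequality
\eqref{eqn:zeros}. Blaschke products and the Cauchy law were applied to
$\zeta$ by Balazard, Saias and Yor \cite{BSY}. Hagen and Heap \cite{HH}
recently used subharmonicity in another way, to return to the critical line in
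tail estimates for $\log|\zeta|$. Our mollifier has the weights of Brun's pure
sieve and is a one-range version of that in \cite{RS}, and the numbers $y_q$
below are those which diagonalize Selberg's sieve. Lemma \ref{lem:primes} and
the final computation of moments are standard. Our contribution is the
reduction to an upper bound, together with the short proof of that bound.

\subsection{Definitions, organization of the paper}

A standard complex normal variable $Y$ has independent real and imaginary
parts, centered and normal with variance $1/2$. Its law is determined by its
moments $\E(Y^m\overline Y^n)=m!\,\mathbf 1_{m=n}$. We call
$(Y_1,\dots,Y_\ell)$ a centered complex Gaussian vector with covariance $K$
if, for all $\xi\in\CC^\ell$, the sum $\sum_j\xi_jY_j$ has the law of
$\sqrt v\,Y$ with $v=\sum_{i,j}\overline{\xi_i}\xi_jK_{i,j}$.

We write $\Log$ for the principal logarithm. If $F$ is close to $1$ far to the
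right, $\log F$ is obtained from $\Log F$ by continuation to the left along
horizontal lines. This is the usual definition of $\log\zeta$. The countably
many lines which meet a zero or a pole have probability zero and are ignored.

Apart from textbook function theory and probability, we use three facts.
\begin{enumerate}
\item[(a)] Mertens' estimates $\sum_{p\leq y}(\log p)/p=\log y+O(1)$ and
$\sum_{p\leq y}1/p=\log\log y+O(1)$.
\item[(b)] The function $(s-1)\zeta(s)$ is entire, has no zero in
$\Re s\geq1$, and is $O(|s|^2)$ in $\Re s\geq1/2$
\cite[Chapters II, III]{Titchmarsh}.
\item[(c)] The approximate functional equation of Hardy and Littlewood
\cite[Theorem 4.15]{Titchmarsh}: uniformly for $s=\sigma+\ii t$ with
$1/2\leq\sigma\leq3/4$, and $x_1,x_2\geq1$ with $2\pi x_1x_2=t$,
\[
\zeta(s)=\sum_{m\leq x_1}m^{-s}+\chi(s)\sum_{m\leq x_2}m^{s-1}
+O\big(x_1^{-\sigma}+t^{1/2-\sigma}x_2^{\sigma-1}\big),
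\]
where $\chi(s)=\zeta(s)/\zeta(1-s)\ll t^{1/2-\sigma}$.
\end{enumerate}

Section \ref{sec:halfplane} proves the inequality in the half-plane and
contains no arithmetic. Section \ref{sec:zeta} applies it to $\zeta$ and
proves Theorem \ref{thm:main}.

\section{The logarithm of a function in a half-plane}\label{sec:halfplane}

\subsection{An analogue of Kolmogorov's inequality}

Let $\HH=\{\Re z>0\}$. From now on $\tau$ is a Cauchy variable with density
\[
\frac{T}{\pi(T^2+t^2)},
\]
which is the Poisson kernel of $\HH$ at the point $T$.

\begin{prop}\label{prop:halfplane}
Let $F$ be holomorphic in a neighborhood of $\overline\HH$ and of at most
polynomial growth on $\overline\HH$. Suppose that $|F(z)-1|\leq1/2$ for
$\Re z\geq T/3$. Then, with an absolute implied constant,
\[
\E|\log F(\ii\tau)|^{1/2}\ll B^{1/2},\qquad\text{where}\quad
B=1+\E\log^+|F(\ii\tau)|.
\]
\end{prop}

The exponent $1/2$ comes from the following classical observation. If $g$ is
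holomorphic in $\HH$ and $\Re g>0$, then $|g|^{1/2}\leq\sqrt2\,\Re\sqrt g$.
The positive harmonic function $\Re\sqrt g$ dominates the Poisson integral of
its values on any vertical line, so
\begin{equation}\label{eqn:kolmogorov}
\E|g(x+\ii\tau)|^{1/2}\leq\sqrt2\,|g(x+T)|^{1/2}\qquad(x>0).
\end{equation}
We shall write $\log F$ as a difference of two such functions, plus a
contribution of the zeros which is $O(B)$ in mean.

\subsection{Proof of Proposition \ref{prop:halfplane}}

Let $U\geq0$ be the Poisson integral of $\log^+|F(\ii t)|$, so that
$B=1+U(T)$. Let $a$ run over the zeros of $F$ in $\HH$, with multiplicity.
They satisfy $\Re a<T/3$. Put
\[
b_a(z)=\frac{z-a}{z+\overline a},\qquad
w_a(z)=1-b_a(z)=\frac{2\Re a}{z+\overline a},\qquad
R_a=\Log b_a+w_a.
\]
We have $|b_a|\leq1$ on $\overline\HH$, with equality on the imaginary axis.
In particular $|w_a|^2\leq2\Re w_a$ on $\overline\HH$.

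\medskip\noindent\emph{The zeros.}
For a product over finitely many zeros, $\log|F/\prod b_a|-U$ is subharmonic
in $\HH$, nonpositive on the boundary, and bounded above by $O(\log(2+|z|))$.
By the Phragm\'en--Lindel\"of principle it is nonpositive. Exhausting the
zeros, we get
\begin{equation}\label{eqn:majorant}
\log|F|-\sum_a\log|b_a|\leq U
\end{equation}
wherever $F\neq0$. Since $\Re a\leq T$,
\[
\Re w_a(T)=\frac{2(T+\Re a)\Re a}{|T+\overline a|^2}
\leq\frac{4T\Re a}{|T+\overline a|^2}=1-|b_a(T)|^2\leq-2\log|b_a(T)|.
\]
As $|F(T)|\geq1/2$, the inequality \eqref{eqn:majorant} at $z=T$ gives
\begin{equation}\label{eqn:zeros}
\sum_a\Re w_a(T)\leq2B.
\end{equation}

At any point of $\overline\HH$ where $|b_a|\geq1/2$, we have
$|R_a|\ll|w_a|^2\leq2\Re w_a$. Indeed, this is Taylor's formula if
$|w_a|\leq1/2$, and otherwise it holds because $R_a$ is bounded. The bound
applies on the imaginary axis, and also at $z=T$, where $|w_a|\leq1/2$.
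Moreover $\E\Re w_a(\ii\tau)=\Re w_a(T)$ by Poisson's formula. Hence
\begin{equation}\label{eqn:remainder}
\sum_a|R_a(T)|+\E\sum_a|R_a(\ii\tau)|\ll B.
\end{equation}

\medskip\noindent\emph{The zero-free factor.}
On a compact subset of $\overline\HH$ we have $|w_a(z)|\leq4|w_a(T)|$ for all
but finitely many $a$, and $\sum_a|w_a(T)|^2<\infty$ by \eqref{eqn:zeros}. So
$\sum_aR_a$ converges uniformly there, once finitely many terms are omitted.
The product $\prod_ab_ae^{w_a}$ is thus holomorphic in $\HH$ with the same
zeros as $F$, and $F=e^G\prod_ab_ae^{w_a}$ with $G$ holomorphic in $\HH$.
Choose the branch of $G$ so that
\begin{equation}\label{eqn:decomposition}
\log F=G+\sum_aR_a
\end{equation}
for $\Re z>T/3$. The function $b_a$ takes values in $(-\infty,0]$ only on the
horizontal segment from $-\overline a$ to $a$. By continuity,
\eqref{eqn:decomposition} therefore persists along every half-line
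$\{x+\ii t:x\geq0\}$ free of zeros of $F$, with
$G(\ii t)=\lim_{x\downarrow0}G(x+\ii t)$.

By \eqref{eqn:remainder} we have $|G(T)|\ll B$. By \eqref{eqn:majorant} and
$\Re w_a\geq0$ we have $\Re G\leq U$. Let $h$ be the holomorphic function with
$\Re h=1+U$ and $h(T)=B$. Both $h$ and $h-G$ have positive real part. Apply
\eqref{eqn:kolmogorov} to each, use $|G|^{1/2}\leq|h|^{1/2}+|h-G|^{1/2}$, and
let $x\downarrow0$. Fatou's lemma gives
\[
\E|G(\ii\tau)|^{1/2}\leq\sqrt2\,\big(B^{1/2}+|B-G(T)|^{1/2}\big)\ll B^{1/2}.
\]
Finally $\E|\sum_aR_a(\ii\tau)|^{1/2}\ll B^{1/2}$ by \eqref{eqn:remainder} and
the Cauchy--Schwarz inequality, and \eqref{eqn:decomposition} concludes the
proof.\qed

\section{The central limit theorem for $\zeta$}\label{sec:zeta}

\subsection{Sums over primes}

Write $\epsilon=\epsilon_T$ and $\sigma=\frac12+\epsilon$. Note that
$L\to\infty$, $\epsilon\leq e^{-L}$ and $e^L\leq\log T$. Define
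\[
X=\exp(e^L/L^3),\qquad k=\lfloor L^2\rfloor,\qquad N=X^k,\qquad
P(s)=\sum_{p\leq X}p^{-s}.
\]
Then $X\leq N\leq T^{1/L}=T^{o(1)}$. One estimate covers all the sums over
primes that we need.

\begin{lem}\label{lem:primes}
For $y\geq3$, $\Re z\geq0$ and $|z|\leq C$,
\[
\sum_{p\leq y}p^{-1-z}=-\log\Big(|z|+\frac1{\log y}\Big)+O_C(1).
\]
\end{lem}

\begin{proof}
Let $\eta=1/\log y$. By (a),
$\sum_{p\leq y}(1-p^{-\eta})/p\leq\eta\sum_{p\leq y}(\log p)/p\ll1$. Splitting
at the points $y^{2^j}$ also gives
$\sum_{p>y}p^{-1-\eta}\ll\sum_{j\geq0}e^{-2^j}\ll1$. Our sum is therefore
\[
\sum_pp^{-1-z-\eta}+O(1)=\log\zeta(1+z+\eta)+O(1).
\]
By (b), $w\zeta(1+w)$ has a bounded continuous logarithm on the half-disc
$\Re w\geq0$, $|w|\leq C+1$. Take $w=z+\eta$ and note that
$|w|\asymp|z|+\eta$.
\end{proof}

In particular,
\begin{equation}\label{eqn:sums}
\sum_{p\leq T}p^{-2\sigma}=L+O(1),\qquad
\sum_{p\leq X}p^{-2\sigma}=L-3\log L+O(1).
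\end{equation}

\subsection{A mollified second moment}

Let $\Pi$ be the product of the primes up to $X$. Put $\lambda_d=\mu(d)$ if
$d\mid\Pi$ and $\nu(d)\leq k$, and $\lambda_d=0$ otherwise. The mollifier is
\[
M(s)=\sum_{d\leq N}\lambda_dd^{-s}.
\]

\begin{prop}\label{prop:moment}
Uniformly for $\sqrt T\leq u\leq T^2$,
\[
\frac1u\int_u^{2u}|\zeta(\sigma+\ii t)M(\sigma+\ii t)|^2\,\dd t\ll L^3.
\]
\end{prop}

\begin{proof}
Let $s=\sigma+\ii t$ and $x=\sqrt{t/2\pi}$. In the term
$\lambda_dd^{-s}\zeta(s)$ we apply (c) with lengths that depend on $d$, namely
$x_1=x/d$ and $x_2=xd$. Each $d$ contributes an error $O(x^{-\sigma})$, and
$Nx^{-\sigma}\ll1$. Since $d^{-s}m^{s-1}=d^{-1}(m/d)^{s-1}$, we obtain
\begin{equation}\label{eqn:product}
\zeta(s)M(s)=\sum_{n\leq x}A_nn^{-s}
+\chi(s)\sum_{r\leq x}y_{q(r)}r^{s-1}+O(1).
\end{equation}
Here $r$ runs over the positive rationals with reduced denominator
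$q(r)\leq N$, and
\[
A_n=\sum_{d\mid n}\lambda_d,\qquad
y_q=\sum_{d:\,q\mid d}\frac{\lambda_d}d.
\]

Only diagonal terms matter in the mean squares of these two sums. There are at
most $N^2\sqrt u$ rationals $0<r\leq\sqrt u$ with $q(r)\leq N$, integers
included, and their logarithms are at least $1/(N^2\sqrt u)$ apart. For any
coefficients $c_r$, expand $\int_u^{2u}|\sum_{r\leq x}c_rr^{\pm\ii t}|^2\dd t$.
A pair $r\neq r'$ is present on an interval of values of $t$, so it
contributes at most $(|c_r|^2+|c_{r'}|^2)/|\log(r/r')|$. The integral is thus
\[
\ll\big(u+N^2\sqrt u\log u\big)\sum_{r\leq\sqrt u}|c_r|^2
\ll u\sum_{r\leq\sqrt u}|c_r|^2.
\]
For the second sum in \eqref{eqn:product} we use
\[
|\chi(s)|^2\ll u^{-2\epsilon},\qquad
r^{2\sigma-2}\leq\frac{u^\epsilon}r,\qquad
\sum_{r\leq\sqrt u,\ q(r)=q}\frac1r\ll q\log u.
\]
Also $u^{-\epsilon}\log u\leq3e^L$, because
$\epsilon u^{-\epsilon}\log u\leq1$ and $\log u\leq2\log T$. Hence
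\begin{equation}\label{eqn:diagonal}
\frac1u\int_u^{2u}|\zeta(s)M(s)|^2\dd t
\ll1+\sum_{n\leq T}\frac{A_n^2}{n^{2\sigma}}+e^L\sum_{q\mid\Pi}qy_q^2.
\end{equation}

Let $V=\prod_{p\leq X}(1-1/p)$, so that $V\asymp L^3e^{-L}$ by (a). For
$d\mid\Pi$ we have $|\lambda_d-\mu(d)|\leq2^{\nu(d)-k}$. Replacing $\lambda_d$
by $\mu(d)$ for these $d$ gives
\[
|A_n|\leq\mathbf 1_{(n,\Pi)=1}+2^{-k}3^{\nu(n)},\qquad
|y_q|\leq\frac V{\varphi(q)}+2^{-k}\frac{2^{\nu(q)}}{qV^2}.
\]
We square, bound the sums by Euler products, and use \eqref{eqn:sums} and
$k=\lfloor L^2\rfloor$:
\begin{align*}
\sum_{n\leq T}\frac{A_n^2}{n^{2\sigma}}
&\ll\prod_{X<p\leq T}(1-p^{-2\sigma})^{-1}
+4^{-k}\prod_{p\leq T}(1-p^{-2\sigma})^{-9}
\ll L^3+4^{-k}e^{9L}\ll L^3,\\
\sum_{q\mid\Pi}qy_q^2
&\ll V^2\prod_{p\leq X}\Big(1+\frac p{(p-1)^2}\Big)
+\frac{4^{-k}}{V^4}\prod_{p\leq X}\Big(1+\frac4p\Big)
\ll V+\frac{4^{-k}}{V^8}\ll V.
\end{align*}
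So the right side of \eqref{eqn:diagonal} is $O(L^3)$.
\end{proof}

\subsection{Approximation of $\log\zeta$}

The next statement takes the place of Selberg's approximation.

\begin{prop}\label{prop:approximation}
We have
\[
\E\big|\log\zeta(\sigma+\ii\tau)-P(\sigma+\ii\tau)\big|^{1/2}\ll(\log L)^{1/2}.
\]
\end{prop}

\begin{proof}
With $s=\sigma+z$, consider
\[
F_1(z)=(1-1/s)\,\zeta(s)M(s),\qquad F_2(z)=M(s)e^{P(s)}.
\]
By (b), both are holomorphic near $\overline\HH$ and have polynomial growth on
$\overline\HH$. The coefficients of $\zeta$, $M$ and $P$ are bounded by $1$,
so both functions are $1+O(1/T)$ for $\Re z\geq T/3$. Thus Proposition
\ref{prop:halfplane} applies to them. The identity
\[
\log\zeta(s)-P(s)=\log F_1(z)-\log F_2(z)-\Log(1-1/s)
\]
holds far to the right, and hence along horizontal lines. Its last term is
bounded on $\Re s=\sigma$. It is therefore enough to prove that
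\begin{equation}\label{eqn:two}
\E\log^+|F_1(\ii\tau)|\ll\log L,\qquad\E\log^+|F_2(\ii\tau)|\ll1.
\end{equation}
For the rest of the proof, $s=\sigma+\ii\tau$.

We have $|F_1(\ii\tau)|\leq|\zeta(s)M(s)|$. Let
$Z=|\zeta(s)M(s)|\,\mathbf 1_{\sqrt T\leq|\tau|\leq T^2}$. The density of
$\tau$ varies by a factor at most $4$ on any interval $[u,2u]$. Proposition
\ref{prop:moment} and the symmetry $\tau\mapsto-\tau$ thus give
$\E Z^2\ll L^3$. By concavity,
\[
\E\log^+Z\leq\tfrac12\log(1+\E Z^2)\ll\log L.
\]
For the other values of $\tau$ we use $|\zeta(s)M(s)|\ll T(1+|\tau|)$, which
shows that they contribute $O(T^{-1/2}\log T)$. This proves the first bound in
\eqref{eqn:two}.

For the second, consider the polynomial $D(w)=\prod_{p\leq X}(1-wp^{-s})$. The
sum of its coefficients of degree at most $k$ is $M(s)$. From
$|1+v|\leq\exp(\Re v+|v|^2/2)$ and \eqref{eqn:sums} we get
$|D(w)|\leq e^{2|P(s)|+2L}$ on $|w|=2$. Cauchy's estimates then give
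\[
|M(s)-D(1)|\leq2^{-k}e^{2|P(s)|+2L}.
\]
Expanding the logarithm, $D(1)e^{P(s)}=\exp(-\frac12P(2s)+O(1))$. Since
$3|P(s)|\leq|P(s)|^2/L+3L$ and $2^{-k}e^{5L}\leq1$, it follows that
\[
|F_2(\ii\tau)|\leq e^{|P(2s)|+O(1)}+2^{-k}e^{3|P(s)|+2L}
\ll\exp\big(|P(2s)|+|P(s)|^2/L\big).
\]
For distinct primes $p,p'\leq X$ we have
$\E(p/p')^{\ii\tau}=e^{-T|\log(p/p')|}\leq e^{-T/X}$, and the same bound holds
with $2\tau$ in place of $\tau$. Hence $\E|P(s)|^2\ll L$ and
$\E|P(2s)|^2\ll1$, which proves the second bound in \eqref{eqn:two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $s_j=\sigma+\ii f_T^{(j)}+\ii\omega T$. The density of $\Im s_j$ is $1/T$
on a subinterval of $[0,2T]$, so it is at most $5\pi$ times that of $\tau$. By
Proposition \ref{prop:approximation} and Markov's inequality,
\[
\frac{\log\zeta(s_j)-P(s_j)}{\sqrt L}\longrightarrow0
\quad\text{in probability}.
\]
By Slutsky's lemma and the Cram\'er--Wold device, it remains to show that for
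each $\xi\in\CC^\ell$ the variable
\[
S=\frac1{\sqrt L}\sum_j\xi_jP(s_j)=\sum_{p\leq X}\alpha_pp^{-\ii\omega T},
\qquad\alpha_p=\frac1{\sqrt L}\sum_j\xi_jp^{-\sigma-\ii f_T^{(j)}},
\]
converges in law to $\sqrt v\,Y$, where
$v=\sum_{i,j}\overline{\xi_i}\xi_jK_{i,j}$.

Let $\Delta=f_T^{(j)}-f_T^{(i)}$. Lemma \ref{lem:primes}, the bound
$\epsilon\leq e^{-L}$ and \eqref{eqn:shifts} give, for all $i$ and $j$,
\[
\frac1L\sum_{p\leq X}p^{-2\sigma-\ii\Delta}
=-\frac1L\log\big(|\Delta|+L^3e^{-L}\big)+o(1)\longrightarrow K_{i,j}.
\]
Thus $\sum_p|\alpha_p|^2\to v$, and in particular $v\geq0$. Also
$\max_p|\alpha_p|\ll L^{-1/2}\to0$.

Now fix $m,n\geq0$ and expand $\E(S^m\overline S^n)$ as a sum over primes
$p_1,\dots,p_m$ and $p'_1,\dots,p'_n$. There are at most $X^{m+n}$ terms. If
$p_1\cdots p_m\neq p'_1\cdots p'_n$, the logarithms of these two integers
differ by at least $X^{-m-n}$, and the term is $O(X^{m+n}/T)$. As
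$X=T^{o(1)}$, such terms contribute $o(1)$ in total.

In the remaining terms, $m=n$ and $(p'_i)$ is a rearrangement of $(p_i)$. A
tuple of distinct primes has $m!$ rearrangements. Tuples with a repeated prime
have fewer, and their total weight $\sum|\alpha_{p_1}\cdots\alpha_{p_m}|^2$ is
at most
\[
\binom m2\max_p|\alpha_p|^2\Big(\sum_p|\alpha_p|^2\Big)^{m-1}=o(1).
\]
Therefore $\E(S^m\overline S^n)\to m!\,v^m\mathbf 1_{m=n}$. These are the
moments of $\sqrt v\,Y$, and the method of moments completes the proof.\qed

\end{document}
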